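\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cD}{\mathcal D}
\newcommand{\sJ}{\mathsf J}
\newcommand{\sG}{\mathsf G}

\title{Three-loop Beta Functions and the Self-dual Limit of the\\ Orientable Non-commutative Gross-Neveu Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute to three loops the $\beta$-functions of the orientable Gross-Neveu model on the Moyal plane, for all three couplings, any number $N$ of colors and any $0<\Omega<1$. We show that $\Omega$ is not renormalised at any order, and that $N$ and $\Omega$ enter only through $N/(1+\Omega)^2$ and $1/(1-\Omega)^2$. The terms of degree at most one in either of these parameters are summed to all loop orders. The self-dual limit $\Omega\to1$ exists after a rescaling of the couplings. In that limit the $\beta$-functions are one-loop exact and vanish only on a line.
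\end{abstract}

\section{Introduction}

Field theories on Moyal spaces generically suffer from UV/IR mixing \cite{MVS}. Grosse and Wulkenhaar found that a harmonic term, with a dimensionless coefficient $\Omega$, makes the four-dimensional $\varphi^4$ model renormalisable \cite{GW}. The flow of that model is well understood. At the self-dual point $\Omega=1$ its $\beta$-function vanishes at one loop \cite{GWbeta}, at two and three loops \cite{DR}, and to all orders \cite{DGMR}. The last result extends to a model with an additional magnetic field \cite{BGR}.

Much less is known for the Fermionic counterpart. A non-commutative Gross-Neveu model without the $\Omega$-term was studied at large $N$ in \cite{ADS}. With this term, the orientable model was proved renormalisable by Vignes-Tourneret \cite{VT}. Lakhoua, Vignes-Tourneret and Wallet then computed its three $\beta$-functions at one loop \cite{LVW}. They observed that $\Omega$ does not flow at that order. Their expressions are singular as $\Omega\to1$, and they left open whether the $\beta$-functions vanish there. To our knowledge no higher order has been computed since.

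For commutative four-Fermion models, two-, three- and four-loop results are available \cite{BCPR,BG,LW}; see \cite{LS} for recent work at large rank. Current-current interactions at large level also have $\beta$-functions that are known exactly in the couplings \cite{Kutasov,GLM,GSS}. One of the three couplings below is of this type, and it will provide a check. The other two are not covered by the large-level expansion.

In this paper we show that the $L$-loop term of the $\beta$-functions is a homogeneous polynomial of degree $L$ in
\begin{equation}\label{ab}
a=\frac{N}{2\pi(1+\Omega)^2},\qquad b=\frac{1}{2\pi(1-\Omega)^2},
\end{equation}
and we determine all the terms that are not divisible by $a^2b^2$. The result is \eqref{main}. It contains the complete two- and three-loop terms, and it settles the question of the self-dual limit. We also correct a coefficient of the one-loop result, and one of the claims of asymptotic freedom drawn from it.

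The method uses several known ideas. At $\Omega=0$, planar non-commutative graphs coincide with commutative ones \cite{GAO,Filk}. The magnetic derivative splits into a left and a right multiplication, as exploited in \cite{LSZ}. We put the cutoff on the faces of the graphs, as in \cite{DR}, and we sum bubble chains with an auxiliary field \cite{GN}. All statements concern formal power series in the couplings. We take as given the renormalisation theorem of \cite{VT} and the locality of counterterms in commutative field theory \cite{Collins}.

In section 2 we reduce the relevant graphs, at any order, to those of a commutative matrix model, and we find a duality that exchanges $a$ and $b$. In section 3 we compute the two- and four-point functions to first order in $a$ and to all orders in $b$. In section 4 we obtain the $\beta$-functions and discuss the flow.

\section{The Model and its Planar Regular Graphs}

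The coordinates satisfy $[x^\mu,x^\nu]_\star=i\Theta^{\mu\nu}$ with $\Theta=\theta\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. We write $\tilde x=2\Theta^{-1}x$, $x\times x'=x^0x'^1-x^1x'^0$ and $x\wedge x'=x\cdot\tilde x'=\frac2\theta\,x\times x'$. We take $\gamma^0=i\sigma_1$, $\gamma^1=i\sigma_2$ and $\gamma_5=\sigma_3$. The action is
\begin{equation}\label{action}
S=\int d^2x\Big[\bar\psi(\slashed\Pi+m+\kappa\gamma_5)\psi-\sum_{A=1}^3\frac{g_A}{4}\,\mathcal J^A\star\mathcal J^A\Big],\qquad \Pi=-i\partial-\Omega\tilde x,
\end{equation}
where $\mathcal J^1=\bar\psi\star\psi$, $\mathcal J^2=\bar\psi\star\gamma^\mu\psi$ and $\mathcal J^3=\bar\psi\star\gamma_5\psi$. Each current is summed over the $N$ colors, and $\mu$ is summed in $\mathcal J^2\star\mathcal J^2$. The sign in $\Pi$ is the one that gives the phase of the propagator used in \cite{LVW}. The other sign amounts to $\Omega\to-\Omega$.

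We treat $\kappa$ as a counterterm and cut the Schwinger parameter at $\epsilon=\Lambda^{-2}$. The propagator is a function of $\Pi$, so it can be written as
\begin{equation}\label{prop}
C=(m-\slashed\Pi)\int_\epsilon^\infty dt\,e^{-t(m^2-\slashed\Pi^2)}=\int d^2s\,\bar C(s)\,e^{-is\cdot\Pi}.
\end{equation}
Its kernel is $C(x,x')=\bar C(x-x')e^{i\Omega x\wedge x'}$. We will not need the explicit form of $\bar C$.

By \cite{VT}, the model is renormalisable to all orders, and its counterterms come from the \emph{planar regular} two- and four-point graphs. These are the ribbon graphs of genus zero whose external legs all lie on one face. We define $\beta=\Lambda\,dg/d\Lambda$ for the bare couplings $g$, at fixed renormalised amplitudes. This is twice the derivative $dg/d(-\log\epsilon)$ used in \cite{LVW}.

To evaluate a planar regular graph, we represent the Moyal algebra by operators, so that $\int d^2x=2\pi\theta\Tr$. The operators $W(s)=\exp(\frac i2s\cdot\tilde x)$ obey
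\begin{equation}\label{weyl}
W(s-s')=e^{is\times s'/2\theta}\,W(s)W(-s'),\qquad \Tr W(s)=2\pi\theta\,\delta(s).
\end{equation}
Put $c_\pm=1\pm\Omega$. From $\tilde x\star\psi=\tilde x\psi+i\partial\psi$ and $\psi\star\tilde x=\tilde x\psi-i\partial\psi$ we obtain $2\Pi\psi=c_-\psi\star\tilde x-c_+\tilde x\star\psi$. Hence
\begin{equation}
e^{-is\cdot\Pi}\psi=W(c_+s)\,\psi\,W(-c_-s).
\end{equation}
A line $l$ therefore carries a vector $s_l$, a factor $W(c_+s_l)$ on its left strand and a factor $W(-c_-s_l)$ on its right strand. The color index follows the left strand. Since $\psi$ and $\bar\psi$ alternate at the vertices, each inner face consists of left strands only or of right strands only, and its lines form an oriented cycle. Let $F_L$ and $F_R$ be the numbers of inner faces of the two kinds.

By \eqref{weyl}, the trace around an inner face gives $2\pi\theta\,c_\pm^{-2}\,\delta(\sum_l s_l)$ times a phase. A left face also gives a factor $N$. The inner faces of a planar graph form an integral basis of its cycles. The delta functions are therefore solved, with unit Jacobian, by assigning a point $X_\nu$ to each vertex, with $X_{\nu_0}=0$ for a chosen vertex, and by setting
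\[
s_l=X_l-X'_l ,
\]
where $X_l$ and $X'_l$ are the points at the $\psi$ and $\bar\psi$ ends of $l$.

Now apply the first relation in \eqref{weyl} to every strand. The operators $W$ cancel at each inner corner, and the two strands of $l$ leave the phase
\begin{equation}
\exp\Big(\frac{i(c_+^2-c_-^2)}{2\theta}X_l\times X'_l\Big)=\exp(i\Omega X_l\wedge X'_l).
\end{equation}
This phase turns $\bar C(s_l)$ into $C(X_l,X'_l)$. The only operators $W$ that survive are next to the external fields. They replace these fields by
\[
\Psi(X)=W(-c_+X)\,\psi\,W(c_-X)=e^{iX\cdot\Pi}\psi,\qquad \bar\Psi(X)=W(-c_-X)\,\bar\psi\,W(c_+X).
\]
Finally, each vertex and each inner face gives a factor $2\pi\theta$, and each line gives its inverse. By Euler's relation one factor remains. Omitting the couplings, signs and spinor contractions, which are unaffected, the amplitude is exactly
\begin{equation}\label{reduction}
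\mathcal A=\Big(\frac N{c_+^2}\Big)^{F_L}\Big(\frac1{c_-^2}\Big)^{F_R}\int\prod_{\nu\ne\nu_0}d^2X_\nu\prod_lC(X_l,X'_l)\;2\pi\theta\Tr\big[\bar\Psi(X_{e_1})\Psi(X_{e_2})\cdots\big].
\end{equation}
Here $e_1,e_2,\dots$ are the vertices that carry the external legs, in cyclic order.

The kernel in \eqref{reduction} is that of the same graph in a \emph{commutative} model. The field of that model is an $n_L\times n_R$ matrix of Dirac Fermions in a constant magnetic field, with single-trace interactions and with $n_L=N/c_+^2$, $n_R=1/c_-^2$. Amplitudes are polynomial in $n_L$ and $n_R$, so non-integer values cause no difficulty. Since $\Psi(0)=\psi$ and $-i\partial\Psi(0)=\Pi\psi$, its local counterterms become the corresponding terms of \eqref{action}.

The cutoff \eqref{prop} is gauge covariant. The counterterms of the commutative model are thus gauge invariant local polynomials of dimension at most two. The field strength has dimension two and cannot multiply any Fermion. The mass can only occur in a bilinear without derivative.

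There are also double-trace counterterms $\tr(\bar\Psi\Gamma\Psi)\tr(\bar\Psi\Gamma'\Psi)$. In a planar regular graph, one of the two traces must close on a piece without external legs, and it is then replaced by a constant. This constant vanishes for $\Gamma'=\gamma^\mu$ by rotation invariance. Otherwise it only shifts $m$ and $\kappa$, as do the critical subgraphs of \cite{VT}.

Two consequences follow, to all orders.
\begin{enumerate}
\item The kinetic counterterm is a multiple of $\bar\psi\slashed\Pi\psi$. Hence $\Omega$ is not renormalised.
\item The $\beta$-functions can be computed at zero mass and zero magnetic field. They depend on $N$ and $\Omega$ only through $a=n_L/2\pi$ and $b=n_R/2\pi$. Their $L$-loop term is homogeneous of degree $L$ in $(a,b)$, because $L=F_L+F_R$.
\end{enumerate}

From now on we work in this massless commutative model, in momentum space. We write $\psi=\binom\chi\eta$ and $\bar\psi=-i(\bar\eta,\bar\chi)$, and we regard momenta as complex numbers. The propagators of $\chi$ and $\eta$ are $1/k$ and $1/\bar k$. Define the matrices with two left indices
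\[
J=\chi\bar\chi,\qquad \bar J=\eta\bar\eta,\qquad P=\chi\bar\eta,\qquad \bar P=\eta\bar\chi .
\]
The interaction term of \eqref{action} becomes
\begin{gather}
V=\tr\Big[-uJ\bar J+wP\bar P-\frac v2(P^2+\bar P^2)\Big],\label{V}\\
u=\frac{g_1-g_3}2,\qquad v=\frac{g_1+g_3}2,\qquad w=g_2.\label{uvw}
\end{gather}
These are the only single-trace vertices allowed by rotations and by the reflection that exchanges $\chi$ and $\eta$. We write $g=(u,v,w)$. We give each left face a momentum $y$ and each right face a momentum $z$, so that a line carries $k=y-z$. Inner faces are integrated with the measures $a\,d^2y/2\pi$ and $b\,d^2z/2\pi$.

The substitution $(\chi,\bar\chi)\to(i\chi,-i\bar\chi)$ changes the sign of $v$ only. The substitution $\chi\leftrightarrow\bar\chi$, $\eta\leftrightarrow\bar\eta$ exchanges left and right faces. It preserves the form of the kinetic term, and by the graded cyclicity of the trace it sends $(u,v,w)$ to $(w,-v,u)$. Combining the two, the Feynman rules are invariant under the \emph{duality}
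\begin{equation}\label{duality}
(a,u,y)\longleftrightarrow(b,w,z),\qquad v\text{ fixed}.
\end{equation}

\section{Calculation of the Correlation Functions}

\subsection{The Cutoff and the Expansion in $a$}

The integrals become elementary if we replace the Schwinger cutoff by $|y|,|z|<\Lambda$. This cutoff respects \eqref{duality}. As an infrared regulator we require $|y-z|>\mu$ on every line. We will use the face cutoff only for graphs with at most one inner left face, and for their duals.

The two ultraviolet cutoffs agree when all momenta are small compared with $\Lambda$. By the usual induction on subgraphs, their amplitudes differ as $\Lambda\to\infty$ by local counterterms. These are polynomials in the external face momenta, of the degree allowed by power counting. The face cutoff is not invariant under a common shift of all the $y$ and $z$. We must therefore allow the kinetic terms
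\begin{equation}
\tr\bar\chi(\zeta_Ly-\zeta_Rz)\chi+\tr\bar\eta(\zeta_L\bar y-\zeta_R\bar z)\eta ,
\end{equation}
and fix $\zeta_L/\zeta_R$ by requiring that the two-point function depend on $y-z$ only. The two cutoffs are then related by a rescaling of the field and by a change of couplings $g\to g+O(g^2)$, which is polynomial in $a$ and $b$ at each order.

At one loop the tadpoles are cancelled by $\zeta_L$ and $\zeta_R$, and every graph contributing to $V$ is a multiple of the same integral $\int d^2k/|k|^2$. The quadratic part of the change of couplings is thus a rescaling of $\Lambda$. It follows that \emph{the two cutoffs give the same two-loop $\beta$-functions}.

In this section we rescale the field so that $\zeta_R=1$. Unless stated otherwise, $u,v,w$ stand for the components of $g/\zeta_R^2$. We put
\[
\lambda=\frac{bu}2,\qquad L=\log\frac\Lambda\mu .
\]

The vertex \eqref{V} is generated by an auxiliary field $\Sigma$ with the coupling $-\tr\Sigma\sJ$, where
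\begin{equation}
\Sigma=\begin{pmatrix}A&\bar\Phi\\ \Phi&\bar A\end{pmatrix},\qquad
\sJ=\begin{pmatrix}J&P\\ \bar P&\bar J\end{pmatrix}.
\end{equation}
Its covariance $\sG$ has the non-zero entries $\langle A\bar A\rangle=u$, $\langle\Phi\bar\Phi\rangle=-w$ and $\langle\Phi\Phi\rangle=\langle\bar\Phi\bar\Phi\rangle=v$. The inner right faces are now Fermion loops. They are summed by the effective action
\[
-b\int\frac{d^2z}{2\pi}\tr\log\big(K(y-z)+\Sigma\big),\qquad K(k)=\diag(K_1,K_2)=\diag(k,\bar k).
\]
The inner left faces are loops of $\Sigma$. The expansion in $a$ is therefore the loop expansion for $\Sigma$.

\paragraph{Order $a^0$.} The tadpole gives $\langle A\rangle=ub\int\frac{d^2z}{2\pi}(\bar y-\bar z)^{-1}=\lambda y$. It is cancelled exactly by $\zeta_L=1-\lambda+O(a)$. At zero external face momenta, the quartic part $\Gamma_4^{(0)}$ of the effective action is the stationary value of
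\[
\tr\Big[\tfrac12\Sigma\sG^{-1}\Sigma+bL\,\Phi\bar\Phi-\Sigma\sJ\Big].
\]
There is no bubble for $A$, because $\int d^2z/z^2=0$. For any number $x$ define
\begin{equation}
P_x=P-bx\bar\Phi,\qquad \bar P_x=\bar P-bx\Phi,\qquad w_x\pm v_x=\frac{w\pm v}{1-bx(w\pm v)}.
\end{equation}
The stationary point is
\begin{equation}\label{saddle}
A=u\bar J,\qquad \bar A=uJ,\qquad \Phi=vP_L-w\bar P_L=v_LP-w_L\bar P,
\end{equation}
and $\bar\Phi$ is obtained by exchanging $P$ and $\bar P$. Let $V(P_L)$ denote \eqref{V} with $P,\bar P$ replaced by $P_L,\bar P_L$. Then
\begin{equation}\label{G0}
\Gamma_4^{(0)}=V(P_L)-bL\tr\Phi\bar\Phi,\qquad \partial_g\Gamma_4^{(0)}=(\partial_gV)(P_L).
\end{equation}
The second relation follows from stationarity. The operator
\begin{equation}\label{beta0}
\cD=\Lambda\partial_\Lambda+\beta^{(0)}\cdot\partial_g,\qquad \beta^{(0)}=-b\,(0,\;2vw,\;v^2+w^2),
\end{equation}
annihilates $u$, and it annihilates $v_x$ and $w_x$ whenever $x-\log\Lambda$ is held fixed. It therefore annihilates $\Sigma$ and $\Gamma_4^{(0)}$. So $\beta^{(0)}$ is the $\beta$-function at order $a^0$.

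\paragraph{Order $a$.} Set the external left faces to zero, and let $z_0$ be the momentum of the external right faces. There is one inner left face $y$. We must perform the Gaussian integral over the modes $\Sigma_{y0}$ and $\Sigma_{0y}$, in the background of $\sJ$ and of the field \eqref{saddle}. Their quadratic form is $\sG^{-1}$ plus
\[
\sum_{\alpha,\sigma,\sigma'}(\Sigma_{y0})_{\alpha\sigma}\,M^\alpha_{\sigma\sigma'}\,(\Sigma_{0y})_{\sigma'\alpha},
\]
where the indices take the values $1,2$ and
\begin{equation}\label{M}
M^\alpha=\frac{\sJ}{K_\alpha(y-z_0)}+b\int\frac{d^2z}{2\pi}\,\frac{1}{K_\alpha(y-z)}\,\big[K(-z)+\Sigma\big]^{-1}.
\end{equation}
The first term comes from the open Fermion line and the second from a Fermion loop. Write $M^\alpha=M_0^\alpha+M_1^\alpha+M_2^\alpha+\dots$ according to the degree in $(\sJ,\Sigma)$, and let $D$ be the inverse of the quadratic form at degree zero. The correction to the effective action is
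\begin{equation}\label{trlog}
\delta\Gamma=a\int\frac{d^2y}{2\pi}\tr\Big[DM_1+DM_2-\tfrac12DM_1DM_1+\dots\Big].
\end{equation}

Expanding $1/(y-z)$ in a geometric series on each side of the circle $|z|=|y|$, we find
\begin{equation}
I_{mn}=\int\frac{d^2z}{2\pi}\frac1{(y-z)z^m\bar z^n}=y^{n-m-1}\times
\begin{cases}\phantom{-}\int_\mu^{|y|}\rho^{1-2n}d\rho,&m\ge n,\\[2pt] -\int_{|y|}^\Lambda\rho^{1-2n}d\rho,&m<n.\end{cases}
\end{equation}
We have ignored the excluded disc $|y-z|<\mu$, and we also drop the other corrections that vanish with $\mu/|y|$. These terms do not depend on $\Lambda$, except in the layer $|y|>\Lambda-\mu$, whose contribution vanishes as $\Lambda\to\infty$. They will not contribute to $\cD\,\delta\Gamma$. With
\[
\ell=\log\frac\Lambda{|y|},\qquad \ell'=\log\frac{|y|}\mu,\qquad \tau=1-e^{-2\ell},
\]
the values we need are
\begin{equation}\label{I}
\begin{gathered}
I_{10}=\frac{\bar y}{2y},\qquad I_{01}=-\ell,\qquad I_{20}=\frac{\bar y}{2y^2},\qquad I_{11}=\frac{\ell'}y,\\
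I_{02}=-\frac\tau{2\bar y},\qquad I_{21}=\frac{\ell'}{y^2},\qquad I_{12}=-\frac\tau{2|y|^2}.
\end{gathered}
\end{equation}
Thus $M_0^1=\diag(-b\bar y/2y,\;b\ell)$ and $M_0^2=\diag(b\ell,\;-by/2\bar y)$. Inverting the quadratic form gives, with $d=u/(1-\lambda^2)$,
\begin{equation}\label{dressed}
\begin{gathered}
\langle A\bar A\rangle=d,\qquad\langle AA\rangle=\lambda d\,\frac y{\bar y},\qquad\langle\bar A\bar A\rangle=\lambda d\,\frac{\bar y}y,\\
\langle\Phi\bar\Phi\rangle=-w_\ell,\qquad\langle\Phi\Phi\rangle=\langle\bar\Phi\bar\Phi\rangle=v_\ell .
\end{gathered}
\end{equation}

\subsection{The Two-point Function}

Let $\Gamma_2(y,z)$ be the coefficient of $\bar\chi\chi$ in the effective action. It comes from the term $DM_1$ of \eqref{trlog}. The part linear in $\Sigma$ vanishes, by rotation invariance for $A$ and by the symmetry $(\chi,\bar\chi)\to-(\chi,\bar\chi)$ for $\Phi$. Using $\tr J=-\tr\bar\chi\chi$, we are left with
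\begin{equation}
\Gamma_2(0,z)=-z-a\int\frac{d^2y}{2\pi}\Big[\frac{\lambda d\;y}{\bar y(y-z)}-\frac{w_\ell}{\bar y-\bar z}\Big]=-zZ .
\end{equation}
After angular integration, the first term is supported on $|y|>|z|$ and the second on $|y|<|z|$. For $\mu\ll|z|$ this gives
\begin{equation}\label{Z}
Z=1+a\lambda d\log\frac\Lambda{|z|}+\frac a{|z|^2}\int_0^{|z|}\rho\,d\rho\;w_{\log(\Lambda/\rho)},\qquad \cD Z=a\lambda d .
\end{equation}

We can now determine $\zeta_L$ and $\zeta_R$. Return to the original field and couplings, and insert $w_x=w+bx(v^2+w^2)+\dots$ in \eqref{Z}. Through two loops,
\begin{equation}\label{G2}
-\frac{\Gamma_2(0,z)}z=\zeta_R+\frac a2w+\frac{ab}4(v^2+w^2)+\frac{ab}2(u^2+v^2+w^2)\log\frac\Lambda{|z|}.
\end{equation}
There are no terms in $a^2$ or $b^2$, because the tadpoles are cancelled exactly at order $a^0$ and, by duality, at order $b^0$. The function $\Gamma_2(y,0)/y$ is the dual of \eqref{G2}. The part of $\Gamma_2$ that breaks shift invariance is linear in $y$ and $z$, so it suffices to impose $\Gamma_2(0,-k)=\Gamma_2(k,0)$. The logarithms agree, as they must. The constants agree for the choice
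\begin{equation}\label{zeta}
\zeta_R=1-\frac a2w-\frac{ab}4w^2,\qquad \zeta_L=1-\frac b2u-\frac{ab}4u^2,
\end{equation}
which respects the duality. The higher terms of order $ab^n$ required by shift invariance can be put in $\zeta_L$. There they multiply $y=0$ and play no role at order $a$.

\subsection{The Four-point Function}

Set $z_0=0$. The angular integration over $y$ keeps the monomials of spin zero, namely $J\bar J$, $P\bar P$, $P^2$ and $\bar P^2$. We can compute their coefficients at $y>0$ and discard the other monomials. Let $D^{\alpha\alpha'}_{\sigma\sigma'}=\langle(\Sigma_{0y})_{\sigma\alpha}(\Sigma_{y0})_{\alpha'\sigma'}\rangle$. By \eqref{dressed},
\begin{equation}
D^{11}=\begin{pmatrix}\lambda d&0\\0&-w_\ell\end{pmatrix},\quad
D^{22}=\begin{pmatrix}-w_\ell&0\\0&\lambda d\end{pmatrix},\quad
D^{12}=(D^{21})^T=\begin{pmatrix}0&d\\v_\ell&0\end{pmatrix}.
\end{equation}
From \eqref{M}, \eqref{I} and \eqref{saddle},
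\begin{equation}
yM_1^1=\begin{pmatrix}J-\lambda\bar J&P_{\ell'}\\ \bar P_{\ell'}&\bar J+\lambda\tau J\end{pmatrix},\qquad
yM_1^2=\begin{pmatrix}J+\lambda\tau\bar J&P_{\ell'}\\ \bar P_{\ell'}&\bar J-\lambda J\end{pmatrix}.
\end{equation}
Only the diagonal entries of $M_2^\alpha$ are needed. Up to terms in $A^2$ and $\bar A^2$, which have non-zero spin,
\begin{equation}
y^2(M_2^1)_{11}=-b\ell'\,\bar\Phi\Phi,\qquad y^2(M_2^1)_{22}=\frac b2\tau\,\Phi\bar\Phi .
\end{equation}
The entries of $M_2^2$ follow by exchanging $1\leftrightarrow2$ and $\Phi\leftrightarrow\bar\Phi$. Under the trace, the three quartic contributions to \eqref{trlog} are
\begin{subequations}\label{F}
\begin{align}
y^2\sum_\alpha D^{\alpha\alpha}M_2^\alpha&\to-b(2\lambda d\,\ell'+\tau w_\ell)\,\Phi\bar\Phi,\\
-\frac{y^2}2\sum_\alpha(M_1^\alpha D^{\alpha\alpha})^2&\to2\lambda(\lambda^2d^2-\tau w_\ell^2)\,J\bar J+2\lambda d\,w_\ell\,P_{\ell'}\bar P_{\ell'},\\
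-y^2M_1^1D^{12}M_1^2D^{21}&\to-\big[(1+\lambda^2)d^2+(1+\lambda^2\tau^2)v_\ell^2\big]J\bar J-d\,v_\ell\,(P_{\ell'}^2+\bar P_{\ell'}^2).
\end{align}
\end{subequations}
Let $F$ be the sum of the right-hand sides. Then $\delta\Gamma_4=a\int^\Lambda\frac{d|y|}{|y|}\tr F$.

Let $F_1$ be the value of $F$ at $\tau=1$. The difference
\begin{equation}
F-F_1=b\,e^{-2\ell}w_\ell\,\Phi\bar\Phi+\big[2\lambda e^{-2\ell}w_\ell^2+\lambda^2(1-\tau^2)v_\ell^2\big]J\bar J
\end{equation}
is concentrated near the cutoff, and its integral over $0<\ell<\infty$ converges at each order. By \eqref{saddle},
\begin{equation}\label{PhiPhi}
\tr\Phi\bar\Phi=\tr\big[(v^2+w^2)P_L\bar P_L-vw(P_L^2+\bar P_L^2)\big].
\end{equation}
Comparing with \eqref{G0}, we see that $F-F_1$ contributes $a\,f\cdot\partial_g\Gamma_4^{(0)}$, where $f$ is independent of $\Lambda$ and
\begin{equation}\label{f}
f=\frac b2\big(-uw^2,\;2vw^2,\;w(v^2+w^2)\big)+O(b^2).
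\end{equation}
This contribution is absorbed by using the couplings
\begin{equation}\label{gtilde}
\tilde g=g/\zeta_R^2+af ,
\end{equation}
and we do so for the rest of this section.

The remaining integrand $F_1$ is annihilated by $\cD$ at fixed $y$. Hence $\cD\,\delta\Gamma_4$ equals $a\tr F_1$ at the upper limit, where $\ell=0$ and $\ell'=L$. Write the $\beta$-function of $\tilde g$ as $\beta^{(0)}+a\tilde\beta^{(1)}$. The condition that $\Gamma_4/Z^2$ be independent of $\Lambda$ reads, at order $a$,
\[
a\tilde\beta^{(1)}\cdot\partial_g\Gamma_4^{(0)}=2\Gamma_4^{(0)}\,\cD Z-\cD\,\delta\Gamma_4 .
\]
Insert \eqref{G0}, \eqref{Z} and \eqref{F}. The two terms in $L\tr\Phi\bar\Phi$ cancel, and we obtain
\begin{align}
\tilde\beta^{(1)}\cdot(\partial_gV)(P_L)={}&2\lambda d\,V(P_L)+\tr\Big\{bw\,\Phi\bar\Phi-2\lambda d\,w\,P_L\bar P_L+d\,v\,(P_L^2+\bar P_L^2)\nonumber\\
&+\big[(1+\lambda^2-2\lambda^3)d^2+(1+\lambda^2)v^2+2\lambda w^2\big]J\bar J\Big\}.
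\end{align}
By \eqref{PhiPhi}, both sides depend on $L$ only through $P_L$ and $\bar P_L$. This verifies explicitly that the subdivergences cancel. Matching coefficients, with $u=(1-\lambda^2)d$, gives
\begin{equation}\label{betatilde}
\begin{aligned}
\tilde\beta_u^{(1)}&=-\frac{u^2}{(1+\lambda)^2}-(1+\lambda^2)v^2-2\lambda w^2,\\
\tilde\beta_v^{(1)}&=-\frac{2uv}{1+\lambda}+2b\,vw^2,\\
\tilde\beta_w^{(1)}&=b\,w(v^2+w^2).
\end{aligned}
\end{equation}

\section{The $\beta$ Functions}

The couplings $\tilde g$ do not respect the duality, so we return to $g$. By \eqref{zeta}, \eqref{f} and \eqref{gtilde}, we have $\tilde g=g+a\,\delta(g)+O(a^2)$ with
\begin{equation}\label{delta}
\delta=w\,g+b\,h+O(b^2),\qquad h=\big(0,\;\tfrac32vw^2,\;w^3+\tfrac12v^2w\big).
\end{equation}
The term $O(b^2)$ is a finite renormalisation of three-loop order or higher. We absorb it in the definition of $g$, together with its dual. This preserves the duality and leaves the $\beta$-functions unchanged through three loops. It completes the choice of scheme.

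The coefficient of $a$ in $\beta$ is then $\tilde\beta^{(1)}+\delta\cdot\partial_g\beta^{(0)}-\beta^{(0)}\cdot\partial_g\delta$. The two terms of \eqref{delta} add to \eqref{betatilde}, respectively,
\begin{equation}\label{shifts}
b\big(u(v^2+w^2),\;v(v^2-w^2),\;0\big),\qquad
b^2\big(0,\;vw(w^2+2v^2),\;(v^2+w^2)(w^2+\tfrac12v^2)\big).
\end{equation}
Therefore, up to $O(a^2)$ and to all orders in $b$,
\begin{subequations}\label{ordera}
\begin{align}
\beta_u&=-\frac{au^2}{(1+\lambda)^2}-a(1-\lambda)^2v^2,\\
\beta_v&=-2bvw-\frac{2auv}{1+\lambda}+ab\,v(v^2+w^2)+ab^2vw(w^2+2v^2),\\
\beta_w&=-b(v^2+w^2)\big[1-aw-ab(w^2+\tfrac12v^2)\big].
\end{align}
\end{subequations}
The duality \eqref{duality} turns these into expressions valid up to $O(b^2)$ and to all orders in $a$. Together the two sets give every monomial $a^jb^k$ with $j\le1$ or $k\le1$. This is our main result: \emph{up to terms divisible by $a^2b^2$,}
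\begin{subequations}\label{main}
\begin{align}
\beta_u&=-\frac{au^2}{(1+bu/2)^2}-av^2\Big(1-\frac{bu}2\Big)^2+a^2b\,(u^2+v^2)\Big(u^2+\frac{v^2}2\Big),\\
\beta_w&=-\frac{bw^2}{(1+aw/2)^2}-bv^2\Big(1-\frac{aw}2\Big)^2+ab^2(w^2+v^2)\Big(w^2+\frac{v^2}2\Big),\\
\beta_v&=-\frac{2auv}{1+bu/2}-\frac{2bwv}{1+aw/2}+ab\,v^3+a^2b\,uv(u^2+2v^2)+ab^2wv(w^2+2v^2).
\end{align}
\end{subequations}
The parameters are given by \eqref{ab} and the couplings by \eqref{uvw}. In the original variables, $\beta_1=\beta_v+\beta_u$, $\beta_2=\beta_w$ and $\beta_3=\beta_v-\beta_u$.

The omitted terms start at four loops, so \eqref{main} contains the complete three-loop $\beta$-functions. They are listed in table \ref{tab}. The first two rows also hold for the Schwinger cutoff of \cite{LVW}. The third row depends on the scheme, as usual, and refers to the face cutoff with \eqref{zeta}.

\begin{table}[htb]
\centering
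\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|l|l|}
\hline
Loops&$\beta_u$&$\beta_v$\\
\hline
1&$-a(u^2+v^2)$&$-2v(au+bw)$\\
\hline
2&$ab\,u(u^2+v^2)$&$ab\,v(u^2+v^2+w^2)$\\
\hline
3&$a^2b\,(u^2+v^2)(u^2+\frac12v^2)$&$a^2b\,v(u^3+2uv^2-\frac12w^3)$\\
&$\quad-\frac14ab^2u^2(3u^2+v^2)$&$\quad+ab^2v(w^3+2wv^2-\frac12u^3)$\\
\hline
\end{tabular}
\caption{The loop expansion. To obtain $\beta_w$, exchange $(a,u)$ and $(b,w)$ in $\beta_u$.}
\label{tab}
\end{table}

The calculation passes several checks.
\begin{enumerate}
\item The terms in $a$, $b$ and $ab$ are determined twice, by \eqref{ordera} and by its dual. The two determinations agree, although section 3 treats left and right faces very differently.
\item For $v=w=0$, \eqref{ordera} gives $\Lambda\,d\lambda/d\Lambda=-2(a/b)\lambda^2/(1+\lambda)^2$. This is Kutasov's formula \cite{Kutasov} for $SU(n_L)$ at large level $n_R$.
\item For $v=0$ the flows of $u$ and $w$ decouple, as expected from the commutation of the $SU(n_L)$ and $SU(n_R)$ currents. At three loops this relies on $h_u=0$, which is a cancellation between \eqref{zeta} and \eqref{f}.
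\item Omit the second shift in \eqref{shifts}, which is only a change of variables. Then \eqref{ordera} is a gradient flow, exactly in $\lambda$, for the metric $(1-\lambda^2)^{-2}du^2+dv^2+dw^2$. Its first term is the known Zamolodchikov metric of the current-current perturbation \cite{Kutasov,GSS}.
\end{enumerate}

At one loop we recover the monomials of \cite{LVW}, with two differences in the coefficients. The factor $N$, which appears in the effective action of that paper, is missing from its final formulas. Moreover, in its normalisation our terms in $(1-\Omega)^{-2}$ are half of the printed ones. Our value follows from its unintegrated expression for the amplitude $\mathcal B_2$, when each unsummed $(X^\mu)^2$ is replaced by its angular average $X^2/2$. It is also the value required by \eqref{duality}.

We now turn to the self-dual limit. The singularity at $\Omega=1$ is the divergence of the weight $b$ of a right face. Put $\hat g=bg$. By section 2, a term $a^jb^k$ of $\beta$ has degree $j+k+1$ in the couplings. The $\beta$-functions of $\hat g$ therefore depend on $N$ and $\Omega$ only through
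\[
r=\frac ab=N\,\frac{(1-\Omega)^2}{(1+\Omega)^2},
\]
and they are polynomial in $r$ at each loop order. The limit $\Omega\to1$ at fixed $\hat g$ exists, and to all orders it is given by \eqref{beta0}:
\begin{equation}
\Lambda\frac{d\hat u}{d\Lambda}=0,\qquad \Lambda\frac{d(\hat w\pm\hat v)}{d\Lambda}=-(\hat w\pm\hat v)^2 .
\end{equation}
This answers the question raised in \cite{LVW}. In contrast with the $\varphi^4$ model, the $\beta$-functions do not vanish identically at the self-dual point. They are one-loop exact, and their zeros form the line $g_2=0=g_1+g_3$. The first correction, of order $(1-\Omega)^2$, is given to all loops by \eqref{ordera}, and it lifts this line. By duality, the same formulas give the large $N$ limit and its $1/N$ correction.

Finally, consider the three-loop flow at small coupling, for fixed $N$ and $\Omega<1$. Table \ref{tab} gives
\[
\beta_u=-a(u^2+v^2)(1+O(g)),\qquad \beta_w=-b(w^2+v^2)(1+O(g)).
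\]
On the plane $v=0$, positive $u$ and $w$ flow to zero independently. Up to factors $1+O(g)$, they generate the invariant scales
\[
\Lambda\,(au)^{1/r}e^{-1/(au)}\qquad\text{and}\qquad\Lambda\,(bw)^{r}e^{-1/(bw)}.
\]
The exponents are two-loop effects and do not depend on the scheme. The second scale is that of the non-commutative Thirring model.

For $v\ne0$, consider the cone $|v|\le\min(u,w)$. On its face $|v|=u\le w$, the flow satisfies
\[
\Lambda\frac{d}{d\Lambda}\log\frac{|v|}u=-2bw+O(w^2)<0,
\]
and the dual inequality holds on the other face. A trajectory that starts in the cone near the origin therefore stays in it. Along this trajectory $\beta_u\le-au^2/2$ and $\beta_w\le-bw^2/2$, so it tends to the origin. The model is thus asymptotically free for all small couplings with
\begin{equation}
g_1\ge0\ge g_3,\qquad 2g_2\ge|g_1+g_3| .
\end{equation}

Conversely, suppose that $v\neq0$ and $u\le0$. Then $u$ becomes negative at once, and $\beta_u\le-au^2/2$ drives the trajectory out of the weak coupling region. The same happens if $v\ne0$ and $w\le0$. The initial condition $g_1=g_2=g_3\neq0$ has $u=0$ and $v\ne0$. It is therefore not asymptotically free, contrary to the statement in \cite{LVW}.

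The terms divisible by $a^2b^2$ remain to be computed. The first of them is the only piece of the four-loop $\beta$-functions that \eqref{main} does not contain.

\begin{thebibliography}{99}
\bibitem{MVS} S. Minwalla, M. Van Raamsdonk and N. Seiberg, \emph{Noncommutative perturbative dynamics}, JHEP 02 (2000) 020.
\bibitem{GW} H. Grosse and R. Wulkenhaar, \emph{Renormalisation of $\phi^4$-theory on noncommutative $\mathbb R^4$ in the matrix base}, Commun. Math. Phys. 256 (2005) 305.
\bibitem{GWbeta} H. Grosse and R. Wulkenhaar, \emph{The $\beta$-function in duality-covariant noncommutative $\phi^4$-theory}, hep-th/0402093.
\bibitem{DR} M. Disertori and V. Rivasseau, \emph{Two and three loops beta function of non commutative $\Phi^4_4$ theory}, hep-th/0610224.
\bibitem{DGMR} M. Disertori, R. Gurau, J. Magnen and V. Rivasseau, \emph{Vanishing of beta function of non commutative $\Phi^4_4$ theory to all orders}, hep-th/0612251.
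\bibitem{BGR} J. Ben Geloun, R. Gurau and V. Rivasseau, \emph{Vanishing beta function for Grosse-Wulkenhaar model in a magnetic field}, arXiv:0805.4362.
\bibitem{ADS} E. T. Akhmedov, P. DeBoer and G. W. Semenoff, \emph{Non-commutative Gross-Neveu model at large $N$}, hep-th/0103199.
\bibitem{VT} F. Vignes-Tourneret, \emph{Renormalization of the orientable non-commutative Gross-Neveu model}, Ann. Henri Poincar\'e 8 (2007) 427, math-ph/0606069.
\bibitem{LVW} A. Lakhoua, F. Vignes-Tourneret and J.-C. Wallet, \emph{One-loop beta functions for the orientable non-commutative Gross-Neveu model}, hep-th/0701170.
\bibitem{BCPR} A. Bondi, G. Curci, G. Paffuti and P. Rossi, \emph{Metric and central charge in the perturbative approach to two-dimensional fermionic models}, Annals Phys. 199 (1990) 268.
\bibitem{BG} J. F. Bennett and J. A. Gracey, \emph{Three loop renormalization of the $SU(N_c)$ non-abelian Thirring model}, Nucl. Phys. B563 (1999) 390.
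\bibitem{LW} A. W. W. Ludwig and K. J. Wiese, \emph{The 4-loop $\beta$-function in the 2D non-Abelian Thirring model, and comparison with its conjectured ``exact'' form}, cond-mat/0211531.
\bibitem{LS} S. Li and K. Siampos, \emph{Non-Abelian Thirring model at large $N$}, arXiv:2607.17246.
\bibitem{Kutasov} D. Kutasov, \emph{String theory and the nonabelian Thirring model}, Phys. Lett. B227 (1989) 68.
\bibitem{GLM} B. Gerganov, A. LeClair and M. Moriconi, \emph{On the beta function for anisotropic current interactions in 2D}, hep-th/0011189.
\bibitem{GSS} G. Georgiou, K. Sfetsos and K. Siampos, \emph{All-loop anomalous dimensions in integrable $\lambda$-deformed $\sigma$-models}, arXiv:1509.02946; \emph{All-loop correlators of integrable $\lambda$-deformed $\sigma$-models}, arXiv:1604.08212.
\bibitem{GAO} A. Gonz\'alez-Arroyo and M. Okawa, \emph{Twisted-Eguchi-Kawai model: a reduced model for large-$N$ lattice gauge theory}, Phys. Rev. D27 (1983) 2397.
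\bibitem{Filk} T. Filk, \emph{Divergencies in a field theory on quantum space}, Phys. Lett. B376 (1996) 53.
\bibitem{LSZ} E. Langmann, R. J. Szabo and K. Zarembo, \emph{Exact solution of quantum field theory on noncommutative phase spaces}, hep-th/0308043.
\bibitem{GN} D. J. Gross and A. Neveu, \emph{Dynamical symmetry breaking in asymptotically free field theories}, Phys. Rev. D10 (1974) 3235.
\bibitem{Collins} J. C. Collins, \emph{Renormalization}, Cambridge University Press, 1984.
\end{thebibliography}

\end{document}
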